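\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MaxCut}{MaxCut}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof that two-colour crossing minimization\\ in complete geometric graphs is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Liu and Yang proved that it is NP-complete to decide whether the edges
of a complete geometric graph can be two-coloured with at most a given number
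of monochromatic crossings. We give a much shorter proof. Our point set is a
small perturbation of points on three horizontal lines. Each vertex of a MaxCut
instance is represented by one geometric edge, and the influence of the other
edges on it is cancelled exactly. The optimum therefore equals a computable
constant plus the minimum number of uncut source edges, with no amplification
and no error term. The coordinates are integers of polynomial magnitude.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We consider the problem of splitting the edges of a given straight-line drawing
of $K_N$ into two colour classes so that as few crossings as possible occur
within a class. Aichholzer et al.\ \cite[Section~5]{Aichholzer2019} asked for
its complexity, and Zhang, Liu and Yang \cite{ZLY} recently showed that it is
NP-hard. We give a simpler proof of their theorem, with an additional bound on
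the coordinates.

\begin{theorem}\label{thm:main}
The problem of Definition~\ref{def:problem} is NP-complete with respect to
deterministic polynomial-time many-one reductions, and so it is NP-hard to
compute $\OPT(\mathcal P)$. This holds even for sets of $N$ points whose
coordinates are integers of absolute value at most $N^4$.
\end{theorem}

For drawings of arbitrary graphs, hardness was already known
\cite{Masuda1990,Aichholzer2018}. The difficulty with a complete graph is that
a reduction must also account for all the edges it did not ask for. In convex
position these edges remove the hardness altogether, since the optimum then
depends only on $N$ \cite{Abrego2013}.

Several ideas in our proof come from \cite{ZLY}. These are the choice of source
problem, the use of a complete bipartite subdrawing (the \emph{comparison grid})
as a colour reference, the isolated convex frame, and the forcing of a
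\emph{palette} of unwanted edges by differences of weights at their endpoints.
The continuous minimum in Lemma~\ref{lem:continuous}, the identity
\eqref{eq:identity} behind it, and localization by two rounds of single-edge
recolouring are also theirs. Colourings of the bipartite double-chain drawing
with asymptotic crossing ratio at most $1/3$ go back to
\cite[Appendix~B]{Aichholzer2019}. We use no result of either paper without proof.

Three changes shorten the argument. First, we adjust colour preferences with
single edges, whereas \cite{ZLY} adjusts them with entire fans of edges.
Unwanted preferences then cancel exactly, and the bundles, dummy points, program
points and freezing argument of \cite{ZLY} are not needed. Second, our grid has
far more rows than columns. The grid edges whose colours remain uncertain are
then pairwise noncrossing, so their contribution can be computed exactly. Third,
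a standard weak compactness argument replaces the quantitative stability theorem.
Its price is one absolute constant $r_0$, a minimum instance size, which we do
not compute. A source graph on $n$ vertices yields $O(n^7)$ points, compared with
the bound $O(n^{140})$ in \cite{ZLY}.

Section~\ref{sec:overview} describes the plan. The grid is treated in
Section~\ref{sec:stability}, the point set in Section~\ref{sec:geometry}, and the
encoding in Section~\ref{sec:core}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:reduction}.

\subsection{Preliminaries}

\begin{definition}\label{def:problem}
Let $\mathcal P\subset\mathbb Q^2$ be a set of $N$ points, no three on a line.
Its \emph{edges} are the $\binom N2$ segments between its points. Two distinct
edges \emph{cross}, written $e\sim f$, if their relative interiors meet. Let
$\OPT(\mathcal P)$ be the minimum, over all two-colourings of the edges, of the
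number of unordered crossing pairs of equal colour. Given $\mathcal P$ and an
integer $k_{\rm tgt}$ in binary, the problem is to decide whether
$\OPT(\mathcal P)\le k_{\rm tgt}$.
\end{definition}

The problem is in NP, because $O(N^4)$ orientation determinants suffice to
check general position and evaluate a colouring.

We take the colours to be $\pm1$. A colouring $s$ has cost
$\frac12\sum_{e\sim f}(1+s_es_f)$, summed over unordered pairs. The \emph{field}
at $e$ is $\sum_{f\sim e}s_f$. Recolouring $e$ lowers the cost by $s_e$ times
its field, so every optimal colouring satisfies
\begin{equation}\label{eq:local}
 s_e\sum_{f\sim e}s_f\le0\qquad\text{for every edge }e.
\end{equation}
We write $z_+=\max(z,0)$.

We rely on two published theorems, both of which are also used in \cite{ZLY}.
The graph of a permutation $\pi$ of $\{1,\dots,n\}$ joins $u<v$ when
$\pi(u)>\pi(v)$. Deciding whether such a graph $G$ has
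$\MaxCut(G)\ge k_{\rm src}$ is NP-complete \cite[Theorem~1]{Figueiredo2023}.
The reduction there constructs the permutation, so we take $\pi$ as part of the
input. We put $g(G)=|E(G)|-\MaxCut(G)$, the least number of monochromatic edges
in a two-colouring of $V(G)$.

The second theorem \cite{Abrego2013} says that the two-page crossing number of
$K_B$, which is the value of $\OPT$ for $B\ge3$ points in convex position, equals
\[
 Z(B)=\frac14\Bigl\lfloor\frac B2\Bigr\rfloor\Bigl\lfloor\frac{B-1}2\Bigr\rfloor
 \Bigl\lfloor\frac{B-2}2\Bigr\rfloor\Bigl\lfloor\frac{B-3}2\Bigr\rfloor .
\]

\section{Overview of the construction}\label{sec:overview}

For a source graph on $n$ vertices, the parameters are
\begin{equation}\label{eq:parameters}
 r=2n+1,\qquad w=r^6,\qquad m=rw.
\end{equation}
The point set consists of a convex \emph{core} $p_0,\dots,p_r$ above an almost
horizontal \emph{frame} (Figure~\ref{fig:layout}). A perfect matching of
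$p_1,\dots,p_{r-1}$, whose edges we call \emph{selected}, has crossing graph $G$.

The frame has $m$ central points. Their edges to the core form the grid, which
is so large that its colouring is almost determined, up to exchanging the
colours. The grid in turn forces colour $-1$ on edges from the left part of the
frame to $p_r$, and colour $+1$ on edges from the right part to $p_0$. We call
these edges \emph{probes}. By placing a frame point, we can send a probe of
either colour between any two consecutive points of $p_1,\dots,p_{r-1}$.

Hence, for any integers $\theta_1,\dots,\theta_{r-1}$ of moderate size, we can
make the probes contribute $\theta_k-\theta_j$ to the field at $p_jp_k$, where
$j<k$. We give the two ends of each selected edge nearby values of $\theta$, and
keep all other values far apart. The large differences force the colours of the
unselected edges. The small difference along a selected edge is chosen to cancel
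the field that those edges exert on it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.66cm,y=1.6cm,font=\small]
 \foreach \a in {0.25,0.5,0.75,1}{
   \foreach \j in {1,2,3,4}{\draw[gray!55] (\a,0)--(\j,1);}
   \draw[gray!55] (\a,0)--(-5,2);
   \draw[gray!55] (\a,0)--(10,2);}
 \draw[thick,dashed] (-7,0)--(10,2);
 \draw[thick] (12,0)--(-5,2);
 \foreach \a in {-7,0.25,0.5,0.75,1,12}{\fill (\a,0) circle (1.5pt);}
 \foreach \j in {1,2,3,4}{\fill (\j,1) circle (1.5pt);}
 \fill (-5,2) circle (1.5pt) node[above] {$p_0$};
 \fill (10,2) circle (1.5pt) node[above] {$p_r$};
 \node at (2.5,1.5) {$p_1,\dots,p_{r-1}$};
 \node[below] at (-7,0) {left};
 \node[below] at (0.6,0) {central};
 \node[below] at (12,0) {right};
 \node at (-4.5,0.5) {$-1$};
 \node at (9.5,0.5) {$+1$};
\end{tikzpicture}
\caption{The layout before perturbation, with few points. Grid edges are grey.
One probe of each colour is shown.}
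\label{fig:layout}
\end{figure}

\section{Stability of the comparison grid}\label{sec:stability}

\subsection{The continuous minimum}

For measurable $f:[0,1]^2\to[-1,1]$ put
\[
 Q(f)=\int_{u>u',\ v<v'}f(u,v)f(u',v')\,du\,dv\,du'\,dv',
\]
and let $f_*(u,v)=\sgn(u-v)$.

\begin{lemma}\label{lem:continuous}
We have $Q(f)\ge-1/12$, with equality if and only if $f=f_*$ almost everywhere
or $f=-f_*$ almost everywhere.
\end{lemma}

\begin{proof}
Let $M=\int f$ and
\[
 A(u,v)=\int_0^1\sgn(u-t)f(t,v)\,dt,\qquad
 C(u,v)=\int_0^1\sgn(t-v)f(u,t)\,dt.
\]
The region $(u-u')(v'-v)>0$ consists of two symmetric copies of the domain of
integration, and its indicator is $\frac12(1+\sgn(u-u')\sgn(v'-v))$ almost
everywhere. Integrating first over $u'$ and $v$ gives
\begin{equation}\label{eq:identity}
 4Q(f)=M^2-\langle A,C\rangle
 =M^2+\tfrac12\|A-C\|_2^2-\tfrac12\|A\|_2^2-\tfrac12\|C\|_2^2 .
\end{equation}
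For fixed $v$, the function $A(\cdot,v)$ is $2$-Lipschitz and has opposite values
at $0$ and $1$. Its absolute value is therefore a $2$-Lipschitz function on the
circle $\mathbb R/\mathbb Z$ that vanishes somewhere. Thus
$\int_0^1A(u,v)^2\,du\le2\int_0^{1/2}(2t)^2\,dt=1/3$. So $\|A\|_2^2\le1/3$, and
likewise $\|C\|_2^2\le1/3$, which proves the inequality. For $f_*$ we have $M=0$
and $A=C=2|u-v|-1$, of squared norm $1/3$, so $Q(\pm f_*)=-1/12$.

Conversely, equality requires $M=0$, $\|A\|_2^2=1/3$ and $A=C$ almost everywhere.
The weak derivatives of $A$ are then $\partial_uA=2f$ and
$\partial_vA=\partial_vC=-2f$. They are bounded and sum to zero. Hence, almost
everywhere, $A(u,v)=\varphi(u-v)$ and $2f(u,v)=\varphi'(u-v)$ for some
$2$-Lipschitz function $\varphi$ on $[-1,1]$. By continuity in $u$, the first
identity holds on the whole segment $[0,1]\times\{v\}$ for almost every $v$.
From $A(0,v)=-A(1,v)$ we get $\varphi(t-1)=-\varphi(t)$ for $0\le t\le1$.
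It follows that $\int_0^1\varphi^2=\|A\|_2^2=1/3$. Also
$\int_0^1\varphi=\int_0^1A(1,v)\,dv=M=0$. Therefore
\[
 \frac23=\int_0^1\!\!\int_0^1(\varphi(t)-\varphi(t'))^2\,dt\,dt'
 \le\int_0^1\!\!\int_0^14(t-t')^2\,dt\,dt'=\frac23 .
\]
So $\varphi$ has constant slope $2$ or $-2$ on $[0,1]$, and the opposite slope on
$[-1,0]$. This means that $f=\pm f_*$.
\end{proof}

\subsection{Long grids with unary costs}

Let $w=r^6$ and $m=rw$. The \emph{grid} is the graph on the cells $(i,j)$, with
row $1\le i\le m$ and column $0\le j\le r$, in which $(i,j)\sim(i',j')$ when
$(i-i')(j-j')<0$. For a cell $x=(i,j)$, define its \emph{staircase colour}
$s^*_x$ and its \emph{depth} $d_x\in\{0,\dots,m-1\}$ by
\[
 (s^*_x,\,d_x)=
 \begin{cases}(+1,\ i-1-jw),&i>jw,\\(-1,\ jw-i),&i\le jw.\end{cases}
\]
A column has at most two cells of each depth. If $x=(i,j)$ and $y=(i',j')$ are
adjacent and $j<j'$, then $j'w-d_y\le i'\le i-1\le jw+d_x$. Thus adjacent cells
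satisfy
\begin{equation}\label{eq:near}
 |j-j'|\,w\le d_x+d_y .
\end{equation}
Call a cell \emph{soft} if its depth is less than $w/3$. By \eqref{eq:near}, no
two soft cells are adjacent.

\begin{lemma}[Staircase fields]\label{lem:margin}
For every cell $x$, the number $\rho_x=-s^*_x\sum_{y\sim x}s^*_y$ satisfies
\[
 \rho_x\ge\tfrac r2\min(d_x,m-d_x)\qquad\text{and}\qquad\rho_x\ge d_x .
\]
\end{lemma}

\begin{proof}
The map $(i,j)\mapsto(m+1-i,r-j)$ preserves adjacency and depth and negates
$s^*$. We may therefore assume that $x=(i,j)$ has $i>jw$. Write $d=d_x$. The
$j(m-i)$ neighbours in earlier columns all have colour $+1$. Column $j+k$
contains $i-1$ neighbours, of which $(d-kw)_+$ have colour $+1$. Hence
\[
 \rho_x=(r-j)(i-1)-j(m-i)-2\sum_{k=1}^{r-j}(d-kw)_+
 \ \ge\ rd-2\sum_{k=1}^{r}(d-kw)_+ .
\]
The last sum is at most $\int_0^\infty(d-tw)_+\,dt=d^2/(2w)$. This gives
$\rho_x\ge d(m-d)/w$, which implies the first bound. Since $kw\ge kd/r$, the sum
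is also at most $\sum_{k=1}^rd(1-k/r)=d(r-1)/2$. This gives the second bound.
\end{proof}

For a colouring $s$ of the cells, put $H(s)=\sum_{x\sim y}s_xs_y$, summed over
unordered pairs.

\begin{proposition}[Grid rigidity]\label{prop:grid}
There is an absolute constant $r_0\ge200$ with the following property. Let
$r\ge r_0$, let $|h_x|\le2r^5$ for every cell $x$, and let $s$ minimize
$H(s)+\sum_xh_xs_x$. Then $s$ or $-s$ differs from $s^*$ in fewer than $w/8$
cells, and all these cells are soft.
\end{proposition}

\begin{proof}
Call $x$ \emph{wrong} if $s_x\ne s_x^*$. Let $\mu$ be the number of wrong cells
and $\nu_x$ the number of wrong neighbours of $x$. Recolouring one cell cannot
improve $s$, so
\begin{equation}\label{eq:wrong}
 \rho_x\le2\nu_x+2r^5\qquad\text{for every wrong cell }x.
\end{equation}
If $\mu<w/8$, then Lemma~\ref{lem:margin} gives $d_x\le w/4+2r^5<w/3$ for every
wrong cell. We are free to replace $(s,h)$ by $(-s,-h)$, so only the bound on the
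number of cells remains to be proved. Suppose that it fails, for both signs,
along a sequence of examples with $r\to\infty$. All asymptotic notation refers
to this sequence.

\emph{Few cells are wrong.}
Let $V=m(r+1)$. Divide the unit square into $m\times(r+1)$ equal rectangles and
regard $s$ as a step function $f_s$. Pairs of points in a common row or column
have measure $o(1)$, so $Q(f_s)=H(s)/V^2+o(1)$. The same holds for $s^*$, and
$f_{s^*}\to f_*$ in $L^1$. Minimality gives $H(s)\le H(s^*)+4r^5V$, whence
$Q(f_s)\le-1/12+o(1)$.

Pass to a subsequence on which $f_s$ converges weakly in $L^2$ to some $f$ with
$|f|\le1$. The form $Q$ comes from an integral operator with bounded kernel. This
operator is compact, so $Q(f_s)\to Q(f)$. Lemma~\ref{lem:continuous} gives
$f=\pm f_*$, and after a change of signs $f=f_*$. Then
$\|f_s-f_*\|_1=1-\langle f_s,f_*\rangle\to0$, and consequently $\mu=o(mr)$.

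\emph{Wrong cells have few wrong neighbours.}
By assumption $\mu\ge w/8$, so $r^5=o(\mu)$. Put $D=5\mu/r$, and note that
$1\le D=o(m)$. Use \eqref{eq:wrong} with $\nu_x\le\mu$, together with
Lemma~\ref{lem:margin}. For large $r$, every wrong cell is either \emph{shallow},
meaning $d_x\le D$, or \emph{deep}, meaning $d_x\ge m-D$. Each column thus
contains $O(\mu/r)$ wrong cells, and any $o(r)$ columns contain $o(\mu)$ of them.

A deep cell lies in a column $j$ with $\min(j,r-j)\le D/w=o(r)$, so there are
$o(\mu)$ deep cells. By \eqref{eq:near}, adjacent shallow cells are at most
$2D/w=o(r)$ columns apart. Hence $\nu_x=o(\mu)$, uniformly over shallow $x$.

Now \eqref{eq:wrong} and Lemma~\ref{lem:margin} show that the largest depth of a
shallow cell is $o(\mu/r)$. There are therefore only $o(\mu)+O(r)=o(\mu)$ shallow
cells. Altogether $\mu=o(\mu)$, a contradiction.
\end{proof}

\section{Geometric construction and integer coordinates}\label{sec:geometry}

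From now on $r\ge r_0$. The point set depends on integers $0\le L_t,R_t\le m$,
for $0\le t<r$, which are chosen in Section~\ref{sec:core}.

\subsection{Points on three lines}

We first place the points in \emph{flat position}. The core consists of two
\emph{apexes} and $r-1$ \emph{inner} points:
\[
 p_0=(-r,2),\qquad p_r=(2r,2),\qquad p_j=(j,1)\quad(0<j<r).
\]
The frame consists of the following points, where $0\le t<r$:
\[
\begin{array}{lll}
 \text{left points}&(2t-2r+l/m,\,0),&1\le l\le L_t,\\
 \text{central points}&a_i=(i/m,\,0),&1\le i\le m,\\
 \text{right points}&(2t+r+l/m,\,0),&1\le l\le R_t.
\end{array}
\]
The three groups lie in $x<0$, $0<x<r$ and $x>r$, respectively. The edges fall
into five classes.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Class&Endpoints\\
\midrule
frame&two frame points\\
core&two core points\\
grid&a central point and a core point\\
outer&a left point and $p_0$, or a right point and $p_r$\\
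side&a left point and some $p_j\ne p_0$, or a right point and some $p_j\ne p_r$\\
\bottomrule
\end{tabular}
\end{center}
A side or outer edge is \emph{left} or \emph{right} according to its frame
endpoint. A \emph{probe} is a side edge that ends at an apex.

Let \emph{gap $t$} be the interval $t<x<t+1$ of the line $y=1$. The edges from
$(a,0)$ to $p_r$ and to $p_0$ meet this line at $x=r+a/2$ and $x=(a-r)/2$,
respectively. Thus exactly $L_t$ left probes and $R_t$ right probes pass through
gap $t$, and these are all the probes. Every other edge from the frame to $p_r$
meets the line at $x>r$, and every other edge from the frame to $p_0$ meets it at
$x<0$. In particular, three points are collinear only if they have the same height.

\subsection{General position}

Let $\eps=r^{-11}$. Move each frame point $(a,0)$ to $(a,-\eps a^2)$ and each
inner point $(j,1)$ to $(j,1+\eps j^2)$. Together with the apexes, these points
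form $\mathcal P$. After scaling by $r^{25}$, all coordinates are integers of
absolute value at most $3r^{26}$.

\begin{lemma}\label{lem:perturb}
No three points of $\mathcal P$ are collinear. The frame is in convex position,
and so are $p_0,\dots,p_r$, in this order. Unless two edges are both frame edges
or both core edges, they cross in $\mathcal P$ if and only if they cross in flat
position.
\end{lemma}

\begin{proof}
In flat position, each orientation determinant
$y_1(x_3-x_2)+y_2(x_1-x_3)+y_3(x_2-x_1)$ is an integer multiple of $1/m=r^{-7}$.
Since all points have $|x|\le3r$, the perturbation changes it by at most
$3\cdot9r^2\eps\cdot6r=162r^{-8}<r^{-7}$. Nonzero orientations are therefore
preserved. Triples that were collinear now lie on a parabola. This proves general
position and convexity of the frame. The core is convex because the slopes along
the path $p_0p_1\cdots p_r$ increase: the first is negative, the next ones are
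$(2j+1)\eps$ for $1\le j\le r-2$, and the last exceeds $2r\eps$.

For the final claim, consider two edges with four distinct endpoints. If no three
of these had the same height, all four orientations are preserved. If all four
had the same height, the pair is excluded by hypothesis. Otherwise three of them,
$a,b,c$ from left to right, had the same height and the fourth, $p$, did not.
There is then no crossing in flat position. In $\mathcal P$, the preserved
orientations allow only $pb\sim ac$, which requires the line $ac$ to separate $p$
from $b$. If $a,b,c$ are frame points, both $p$ and $b$ lie above this line. If
they are inner points, then $b$ lies below it, so a crossing requires $p$ to be
an apex. In that case both edges are core edges.
\end{proof}

\begin{lemma}[Crossing relations]\label{lem:crossings}
The following hold in $\mathcal P$.
\begin{enumerate}
\item[(a)] Frame edges cross only frame edges, and outer edges cross only side edges.
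\item[(b)] The grid edges $a_ip_j$ and $a_{i'}p_{j'}$ cross if and only if
$(i-i')(j-j')<0$. We identify $a_ip_j$ with the cell $(i,j)$.
\item[(c)] For each side edge there is a $t$ with $0\le t<r$ such that the grid
edges it crosses are exactly those of columns $0,\dots,t$ if it is left, and
exactly those of columns $t+1,\dots,r$ if it is right.
\item[(d)] A core edge $p_jp_k$ with $j<k$ crosses the probes that pass through
gaps $j,\dots,k-1$ and share no endpoint with it. Apart from these, it crosses
only core edges.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:perturb} we may work in flat position. Two nonhorizontal edges
cross exactly when their left-to-right orders at the bottom and at the top of
their common range of heights are strictly opposite. Where left and right are
symmetric, we treat only one of them.

(a) Frame edges lie on $y=0$, which no other edge meets in an interior point.
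The left outer edges share $p_0$ and lie in $x<0$. All grid, core and outer edges
that avoid $p_0$ lie in $x>0$.

(b) At height $0$, the grid edges are ordered by row. At heights $1$ and $2$,
edges of different columns are ordered by column.

(c) A left side edge starts to the left of all grid edges. If it ends at an inner
point $p_j$, it is there strictly to the right of columns $0,\dots,j-1$ and no
others. Otherwise it is a probe through some gap $t$. It then shares $p_r$ with
column $r$, and is to the right of column $0$ at height $2$. Of the inner points,
exactly $p_1,\dots,p_t$ are to its left.

(d) Core edges lie in $y\ge1$, so only other core edges and edges from the frame
to an apex can cross them. If $p_j$ and $p_k$ are inner, the claim follows from
where the latter edges meet $y=1$. For $0<k<r$, an edge from the frame to $p_r$
crosses $p_0p_k$ exactly when it meets $y=1$ at $x<k$, that is, in one of the gaps
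$0,\dots,k-1$. The case of $p_jp_r$ is symmetric, and nothing crosses $p_0p_r$.
\end{proof}

\section{Encoding the source graph in the core}\label{sec:core}

Let $G$ be the graph of a permutation $\pi$ of $\{1,\dots,n\}$, where $r=2n+1$.
The \emph{selected} edges are
\[
 e_v=p_v\,p_{r-\pi(v)}\qquad(1\le v\le n).
\]
They form a perfect matching of the inner points. For $u<v$, the endpoints of
$e_u$ and $e_v$ alternate exactly when $\pi(u)>\pi(v)$. The crossing graph of the
selected edges is therefore $G$.

Put $\lambda_j=v$ if $p_j$ is an endpoint of $e_v$, and put
$\lambda_0=\lambda_r=n+1$. For $j<k$ define
\[
 \sigma(p_jp_k)=\sgn(\lambda_j-\lambda_k).
\]
The core edges with $\sigma\ne0$ are the \emph{palette} edges. The remaining core
edges are the selected edges and $p_0p_r$.

Let $\beta_v$ be the sum of $\sigma(f)$ over the palette edges $f$ that cross
$e_v$. A core edge crosses at most $(r-1)^2/4$ core edges, so $|\beta_v|<r^2/4$.
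Give the inner points the weights
\[
 \theta_v=vr^2,\qquad\theta_{r-\pi(v)}=vr^2-\beta_v\qquad(1\le v\le n).
\]
Then $|\theta_j-\lambda_jr^2|<r^2/4$ and $0<\theta_j<r^3$. We complete the
construction by setting $L_0=R_{r-1}=r^2$, $R_0=L_{r-1}=0$, and
\[
 R_t=(\theta_{t+1}-\theta_t)_+,\qquad L_t=(\theta_t-\theta_{t+1})_+
 \qquad(1\le t\le r-2).
\]
Since $L_t+R_t\le r^3$, there are at most $r^4$ left and right points in total.
So $r^7\le N\le2r^7$, and the total number of side, outer and core edges is at most
\begin{equation}\label{eq:few}
 r^4(r+1)+r^2\le2r^5 .
\end{equation}

\begin{lemma}[Palette forcing and cancellation]\label{lem:palette}
Suppose that an optimal colouring gives colour $-1$ to all left probes and $+1$
to all right probes. Then each palette edge $f$ has colour $\sigma(f)$. Moreover,
among the probes and palette edges that cross any given selected edge, the two
colours occur equally often.
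\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crossings}(d), for $0<j<k<r$ the probes contribute
\[
 \sum_{t=j}^{k-1}(R_t-L_t)=\theta_k-\theta_j
\]
to the field at $p_jp_k$. For an inner point $p_j$, they contribute at most
$-L_0=-r^2$ at $p_0p_j$ and at least $R_{r-1}=r^2$ at $p_jp_r$. At every palette
edge $f$, their contribution thus has sign $-\sigma(f)$ and absolute value more
than $r^2/2$. Fewer than $r^2/4$ other edges cross $f$, so \eqref{eq:local} forces
the colour $\sigma(f)$. At $e_v$, the probes contribute $-\beta_v$ and the palette
contributes $\beta_v$.
\end{proof}

\section{The complete drawing and the decision reduction}\label{sec:reduction}

Call the following edges \emph{fixed}, and assign them these \emph{reference
colours}: $s^*_x$ for each grid edge $x$ that is not soft, $-1$ for each left side
edge, $+1$ for each right side edge, and $\sigma(f)$ for each palette edge $f$.

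\begin{lemma}\label{lem:fixed}
Up to exchanging the two colours, every optimal colouring of $\mathcal P$ gives
all fixed edges their reference colours.
\end{lemma}

\begin{proof}
Let $s$ be optimal. For a grid edge $x$, let $h_x$ be the sum of the colours of
the nongrid edges that cross it. By Lemma~\ref{lem:crossings}(a) and
\eqref{eq:few}, $|h_x|\le2r^5$. By Lemma~\ref{lem:crossings}(b), the restriction
of $s$ to the grid minimizes $H(s)+\sum_xh_xs_x$. We apply
Proposition~\ref{prop:grid} and, if necessary, exchange the colours in the whole
drawing. The grid then differs from $s^*$ in fewer than $w/8$ edges, all soft.

The sum of $s^*$ over column $j$ is $m-2jw$. For $0\le t<r$, its sum over columns
$0,\dots,t$ is therefore $w(t+1)(r-t)\ge m$, and its sum over the other columns
is the negative of this. By Lemma~\ref{lem:crossings}(a),(c) and \eqref{eq:few},
the field at a left side edge is at least $m-w/4-2r^5>0$. Likewise, the field at
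a right side edge is negative. By \eqref{eq:local}, all side edges have their
reference colours. Lemma~\ref{lem:palette} gives the same for the palette.
\end{proof}

Call an edge \emph{free} if it is neither fixed nor a frame edge. The free edges
are the soft grid edges, the outer edges, $p_0p_r$ and the selected edges. For a
free edge $e$, let $c_e(\pm1)$ be the number of fixed edges of reference colour
$\pm1$ that cross it. Let $K_0$ be the number of crossing pairs of fixed edges
with equal reference colours, and let $B$ be the number of frame points. Define
\[
 K=Z(B)+K_0+\sum_{e\text{ free}}\min\{c_e(+1),c_e(-1)\}.
\]

\begin{theorem}[The target optimum]\label{thm:exact}
$\OPT(\mathcal P)=K+g(G)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fixed}, it suffices to minimize over colourings $s$ that give
the fixed edges their reference colours. Two free edges cross only if both are
selected. This follows from Lemma~\ref{lem:crossings}, since soft cells are
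pairwise nonadjacent and $p_0p_r$ is a side of the convex core. Frame edges cross
only each other. Hence the cost of $s$ is
\[
 \Phi_{\rm frame}(s)+K_0+\sum_{e\text{ free}}c_e(s_e)
 +\bigl|\{uv\in E(G):s_{e_u}=s_{e_v}\}\bigr|,
\]
where $\Phi_{\rm frame}$ counts the monochromatic crossings of frame edges. By
Lemma~\ref{lem:palette}, $c_e(+1)=c_e(-1)$ for every selected edge $e$. The frame,
the set of selected edges, and each of the other free edges can therefore be
optimized independently. The frame is in convex position, so the first term has
minimum $Z(B)$. The last term has minimum $g(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP was noted in Section~\ref{sec:introduction}. Given a source
instance $(\pi,k_{\rm src})$, append fixed points to $\pi$ until $2n+1\ge r_0$.
This adds a bounded number of isolated vertices to $G$ and leaves $\MaxCut(G)$
unchanged. Output the set $\mathcal P$ scaled by $r^{25}$, with the threshold
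\[
 k_{\rm tgt}=K+|E(G)|-k_{\rm src}.
\]
There are $N\le2r^7$ points, no three collinear. Their coordinates are integers
of absolute value at most $3r^{26}\le N^4$. The points, the fixed edges and the
reference colours are given by explicit formulas, and $K$ is obtained from
$O(N^4)$ crossing tests. The reduction thus runs in deterministic polynomial
time. By Theorem~\ref{thm:exact}, $\OPT(\mathcal P)\le k_{\rm tgt}$ if and only
if $\MaxCut(G)\ge k_{\rm src}$.
\end{proof}

\end{document}
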